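\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\cU}{\mathcal{U}}

\title{\textbf{A short proof of the localized Caro--Wei bound\\ and its equality case}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abiad, Kumar and Pragada (2026) proved that the independence number of a graph is at least $\sum_v 2/(\deg(v)+c(v)+1)$, where $c(v)$ is the order of a largest clique through $v$, and they determined when equality holds. We give a short, self-contained proof of both statements. The bound follows from a counting lemma, known from fractional colouring, and an induction based on a single identity. The equality case follows by applying the bound again after deleting an edge. No optimization problem is solved and no case analysis is needed. The method also shows that their Motzkin--Straus type inequality is attained by at most one point of the simplex, and that this point has full support.\\

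\noindent
\textbf{Keywords:} Independence number, Local clique number, Caro--Wei bound, Motzkin--Straus inequality, Critical edge

\noindent
\textbf{MSC2020:} 05C69, 05C35
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph with $n\ge 1$ vertices. Its independence number, clique number and maximum degree are $\alpha(G)$, $\omega(G)$ and $\Delta(G)$. A vertex $v$ has degree $\deg(v)$ and closed neighbourhood $N[v]$, and $c(v)$ is the order of a largest clique through $v$. These three always refer to $G$, even when we work in a subgraph. We abbreviate
\[ s(v):=\deg(v)+c(v)+1. \]
For a non-negative vector $\x\in\mathbb{R}^{V(G)}$, we write $|\x|$ for the sum of its entries and $\supp(\x)$ for the set of vertices where it is positive.

\subsection{The localized Caro--Wei bound}

The greedy estimate $\alpha(G)\ge n/(\Delta(G)+1)$ has two classical refinements. One takes the clique number into account, and the other uses the individual degrees.

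\begin{theorem}[Fajtlowicz \cite{Faj78,Faj84}]\label{thm:Faj}
Every graph $G$ satisfies
\[ \alpha(G)\ge \frac{2n}{\Delta(G)+\omega(G)+1}. \]
\end{theorem}

\begin{theorem}[Caro \cite{Caro}, Wei \cite{Wei}]\label{thm:CW}
Every graph $G$ satisfies
\[ \alpha(G)\ge \sum_{v\in V(G)}\frac{1}{\deg(v)+1}. \]
\end{theorem}

Brause, Randerath, Rautenbach and Schiermeyer \cite{BRRS} conjectured a common strengthening of the two, which also contains an earlier conjecture of Bertram and Hor\'ak \cite{BH}. It was recently proved, together with a description of the extremal graphs.

\begin{theorem}[Abiad--Kumar--Pragada \cite{AKP}]\label{thm:main}
Every graph $G$ satisfies
\begin{equation}\label{eq:main}
\alpha(G)\ge \sum_{v\in V(G)}\frac{2}{\deg(v)+c(v)+1}.
\end{equation}
The two sides are equal exactly when $G$ is a disjoint union of regular graphs $H_1,\dots,H_k$ with
\begin{equation}\label{eq:extremal}
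\alpha(H_i)=\frac{2|V(H_i)|}{\Delta(H_i)+\omega(H_i)+1}\qquad(1\le i\le k).
\end{equation}
\end{theorem}

The proof in \cite{AKP}, the only one we know of, goes through a quadratic inequality of Motzkin--Straus type. The quadratic form is minimized over the simplex, and the first-order conditions are summed over a maximum independent set of the support, chosen to have the greatest weight. The extremal graphs are then read off from a description of all minimizers. That description is the longest part of the argument: it needs a six-case analysis of the edges and a Cauchy--Schwarz reduction to components.

\subsection{A shorter proof}

We keep the quadratic inequality of \cite{AKP} and the vector to which it is applied there. We replace the proof of that inequality and the whole analysis of equality.

For the inequality, we average over \emph{all} maximum independent sets, so that no minimizer and no special independent set has to be selected. Subtracting a multiple of this average from a vector shrinks its support, and induction does the rest (Section~\ref{sec:MS}). For the equality case, we observe that deleting an edge increases the right side of \eqref{eq:main}. Hence every edge of an extremal graph is critical for the independence number, and this forces its ends to have the same local clique number (Section~\ref{sec:main}). These two sections prove Theorem~\ref{thm:main} in full and rely on no outside result. Section~\ref{sec:equality} is a supplement, which recovers and sharpens the description of the minimizers in \cite{AKP}.

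Two ingredients are borrowed from elsewhere. Lemma~\ref{lem:average} is the key estimate in Reed's proof of the fractional version of his conjecture \cite[Chapter 21]{MR}, in the local form behind McDiarmid's refinement; see \cite[Section 2.2]{King} and \cite[Section 2]{EK}. The subtraction step is one round of Reed's colouring algorithm, and our use of it is an instance of the standard fact that symmetric semimonotone matrices are copositive \cite[Section 3.9]{CPS}. What is new here is the observation that these tools yield Theorem~\ref{thm:main}, together with the edge-deletion argument for equality.

\section{A Motzkin--Straus type inequality by averaging}\label{sec:MS}

Let $A$ be the adjacency matrix of $G$. Motzkin and Straus \cite{MS} showed that $\alpha(G)\,\x^\top(I+A)\x\ge|\x|^2$ for all $\x\ge 0$. The localized version concerns the symmetric matrix
\[ M:=I+\diag(c(v))_{v\in V(G)}+A, \qquad\text{for which}\qquad (M\x)_v=c(v)x_v+\sum_{u\in N[v]}x_u. \]

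Let $H$ be an induced subgraph of $G$ with at least one vertex, and let $\cU(H)$ be the family of its maximum independent sets. For $v\in U\in\cU(H)$, put
\[ K_H(U,v):=\{w\in V(H): N[w]\cap U=\{v\}\}. \]
This set consists of $v$ and the vertices that can replace $v$ in $U$. It is a clique, since two non-adjacent members could replace $v$ together. In particular, $|K_H(U,v)|\le c(v)$.

Define $\p^H\in\mathbb{R}^{V(G)}$ to be the average of the indicator vectors of the sets in $\cU(H)$. It vanishes outside $V(H)$, and $|\p^H|=\alpha(H)$.

\begin{lemma}[cf.\ \cite{MR,King,EK}]\label{lem:average}
Every $v\in V(H)$ satisfies $(M\p^H)_v\ge 2$. If $(M\p^H)_v=2$, then $|K_H(U,v)|=c(v)$ for every $U\in\cU(H)$ containing $v$.
\end{lemma}

\begin{proof}
Write $\p=\p^H$ and $\ell=|\cU(H)|$. By maximality, every set in $\cU(H)$ meets $N[v]$. If one meets it in a single vertex $w$, then exchanging $w$ for $v$ gives a set $U\in\cU(H)$ with $v\in U$ and $w\in K_H(U,v)$, and the pair $(U,w)$ determines the original set. So at most $\sum_{U\ni v}|K_H(U,v)|$ of the sets meet $N[v]$ only once. As $v$ lies in $\ell p_v$ of the sets,
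\[ \ell\sum_{u\in N[v]}p_u=\sum_{U\in\cU(H)}|U\cap N[v]|\ \ge\ 2\ell-\sum_{U\ni v}|K_H(U,v)|\ \ge\ 2\ell-\ell p_v\,c(v). \]
Dividing by $\ell$ gives the inequality, and the last step gives the statement on equality.
\end{proof}

We can now give the new proof of the quadratic inequality from \cite{AKP}.

\begin{theorem}\label{thm:MS}
Every non-negative vector $\x\in\mathbb{R}^{V(G)}$ satisfies
\begin{equation}\label{eq:MS}
\alpha(G)\,\x^\top M\x\ge 2|\x|^2.
\end{equation}
If $\x\neq 0$ attains equality and $H=G[\supp(\x)]$, then $\alpha(H)=\alpha(G)$ and $(M\p^H)_v=2$ for all $v\in V(H)$.
\end{theorem}

\begin{proof}
Let $B=\alpha(G)M-2J$, where $J$ is the all-ones matrix. We prove $\x^\top B\x\ge 0$ by induction on $|\supp(\x)|$, the case $\x=0$ being trivial. Let $H=G[\supp(\x)]$ and $\p=\p^H$. By Lemma~\ref{lem:average},
\begin{equation}\label{eq:Bp}
(B\p)_v=\alpha(G)(M\p)_v-2\alpha(H)\ge 0\qquad(v\in V(H)).
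\end{equation}
Take the largest $t$ for which $\y:=\x-t\p$ is non-negative. Then $t>0$ and $\supp(\y)\subsetneq\supp(\x)$. Since $B$ is symmetric,
\begin{equation}\label{eq:step}
\x^\top B\x=\y^\top B\y+t\,(\x+\y)^\top B\p.
\end{equation}
The first term is non-negative by induction. So is the second, by \eqref{eq:Bp}, because $\x+\y$ is a non-negative vector with support $V(H)$. If $\x^\top B\x=0$, then both terms vanish, so \eqref{eq:Bp} is an equality at every $v\in V(H)$. This gives the last assertion.
\end{proof}

\section{A short proof of the localized Caro--Wei bound}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{AKP}, let $z_v=1/s(v)$. By Theorem~\ref{thm:MS},
\begin{equation}\label{eq:chain}
\frac{2|\z|^2}{\alpha(G)}\ \le\ \z^\top M\z\ =\ \sum_{v\in V(G)}s(v)z_v^2-\sum_{uv\in E(G)}(z_u-z_v)^2\ \le\ |\z|.
\end{equation}
Thus $\alpha(G)\ge 2|\z|$, which is \eqref{eq:main}.

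Suppose that $\alpha(G)=2|\z|$, so that both inequalities in \eqref{eq:chain} are equalities. The second gives $s(u)=s(v)$ for every edge $uv$. The first, by Theorem~\ref{thm:MS} and Lemma~\ref{lem:average} with $H=G$, gives $|K_G(U,u)|=c(u)$ whenever $u\in U\in\cU(G)$.

Now delete an edge $uv$. Two degrees drop and no local clique number grows, so the right side of \eqref{eq:main} strictly increases. By \eqref{eq:main}, the graph $G-uv$ has an independent set $W$ of size $\alpha(G)+1$, and $W$ must contain both $u$ and $v$. Then $U=W\setminus\{v\}$ belongs to $\cU(G)$, and $v$ lies in the clique $K_G(U,u)$, which has order $c(u)$. Hence $c(v)\ge c(u)$, and by symmetry $c(v)=c(u)$.

So $s$ and $c$, and with them the degree, are constant on each component of $G$. Both sides of \eqref{eq:main} are additive over disjoint unions, so each component attains equality in \eqref{eq:main}. With constant degree and constant $c$, this is \eqref{eq:extremal}.

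Conversely, if $H_i$ satisfies \eqref{eq:extremal}, then the right side of \eqref{eq:main} for $H_i$ is at least $\alpha(H_i)$, because each of its denominators is at most $\Delta(H_i)+\omega(H_i)+1$. So each $H_i$ attains equality, and so does their disjoint union.
\end{proof}

\section{Equality in the Motzkin--Straus type inequality}\label{sec:equality}

Theorem~\ref{thm:main} did not require us to know all the vectors that attain \eqref{eq:MS}. For completeness, we now determine them.

\begin{theorem}\label{thm:unique}
A non-negative vector $\x$ with $|\x|=1$ attains equality in \eqref{eq:MS} if and only if $G$ attains equality in \eqref{eq:main} and $x_v=2/(\alpha(G)s(v))$ for every $v\in V(G)$.
\end{theorem}

\begin{proof}
Call a non-negative vector \emph{tight} if it attains equality in \eqref{eq:MS}, and let $z_v=1/s(v)$ again. If $G$ attains equality in \eqref{eq:main}, then $|\z|=\alpha(G)/2$ and $\z$ is tight by \eqref{eq:chain}. This proves sufficiency. For necessity, let $\x$ be tight with $|\x|=1$, and write $\p=\p^G$.

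\begin{claim}\label{claim:support}
Every non-zero tight vector has full support and is a multiple of $\p$.
\end{claim}

\begin{proof}
Let $H$ be the subgraph induced by the support, and suppose that some vertex $v$ lies outside $H$. Choose $U\in\cU(H)$ with as few neighbours of $v$ as possible. By Theorem~\ref{thm:MS}, $|U|=\alpha(G)$, so $v$ has a neighbour $u\in U$. By Theorem~\ref{thm:MS} and Lemma~\ref{lem:average}, $K_H(U,u)$ is a largest clique of $G$ through $u$. It avoids $v$, so it contains a non-neighbour $w$ of $v$. Replacing $u$ by $w$ contradicts the choice of $U$. Hence $H=G$. The remainder $\y$ in \eqref{eq:step} is also tight and has smaller support, so it is zero.
\end{proof}

In particular, $\x$ has full support, and Theorem~\ref{thm:MS} gives $M\p=2\cdot\one$, where $\one$ is the all-ones vector.

\begin{claim}\label{claim:constant}
The ends of every edge $uv$ satisfy $s(u)=s(v)$.
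\end{claim}

\begin{proof}
Let $U\in\cU(G)$. Every vertex lies either in two of the sets $N[w]$ with $w\in U$, or in one such $N[w]$ and also in $K_G(U,w)$. Therefore
\[ \sum_{w\in U}s(w)\ge\sum_{w\in U}\bigl(|N[w]|+|K_G(U,w)|\bigr)\ge 2n. \]
The average of the left side over $U\in\cU(G)$ is $\one^\top M\p=2n$, so it equals $2n$ for every $U$. Deleting $uv$ strictly decreases $\x^\top M\x$, so by \eqref{eq:MS} the graph $G-uv$ has an independent set $W$ of size $\alpha(G)+1$. Both $W\setminus\{u\}$ and $W\setminus\{v\}$ belong to $\cU(G)$, and comparing their sums gives $s(u)=s(v)$.
\end{proof}

Claim~\ref{claim:constant} gives $M\z=\one$, and so $\alpha(G)=\one^\top\p=\z^\top M\p=2|\z|$. Thus $G$ attains equality in \eqref{eq:main} and $\z$ is tight. By Claim~\ref{claim:support}, $\x=\z/|\z|$.
\end{proof}

\begin{remark}
In \cite[Theorem 2.2]{AKP}, the tight points of the simplex are described by four conditions on the components $H_i$ of $G[\supp(\x)]$: their independence numbers add up to $\alpha(G)$; $c(v)=\omega(H_i)$ on $H_i$; each $H_i$ is regular and satisfies \eqref{eq:extremal}; and $x_v=\alpha(H_i)/(\alpha(G)|V(H_i)|)$ on $H_i$. These conditions are necessary by Theorem~\ref{thm:unique} and the argument of Section~\ref{sec:main}. They are sufficient because $H_i$ then contributes $2\alpha(H_i)/\alpha(G)^2$ to $\x^\top M\x$. Theorem~\ref{thm:unique} adds that the support is always the whole of $V(G)$.
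\end{remark}

\section{Open problems}\label{sec:open}

Since our tools come from fractional colouring, it is natural to try them on the following strengthening of \eqref{eq:main}.

\begin{conjecture}[Kelly--Postle \cite{KP}]
Every graph has a probability distribution on its independent sets under which each vertex $v$ is covered with probability at least $2/s(v)$.
\end{conjecture}

Our argument does not settle it. The induction writes the vector $(2/s(v))_{v\in V(G)}$ as a non-negative combination of independent sets, but we do not show that the coefficients can be made to sum to at most $1$.

The problem of classifying the graphs that attain Theorem~\ref{thm:Faj}, raised in \cite{AKP}, is also left open. Section~\ref{sec:main} shows that deleting any edge of such a graph increases its independence number, which may be a useful starting point.

\end{document}
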